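\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\p{\mathbb{P}}
\newcommand\Isom{\operatorname{Isom}}

\begin{document}

\title[A short proof of the second order expansion at the drift]{Random walks on hyperbolic spaces: a short proof of the second order expansion at the drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a non-elementary random walk with a finite exponential moment on a geodesic Gromov-hyperbolic space. Aoun, Mathieu and Sert proved that the limit Laplace transform of its displacement has a second order expansion at the origin, governed by the variance of the central limit theorem. We give a short proof of their theorem, including its versions for the Busemann cocycle and for the rate function. The walk is cut into blocks of length about $\lambda^{-2}$, where $\lambda$ is the Laplace parameter, and the exponential moments of a block are controlled by the recursion $a_{j+1}\leq \frac32+\frac18a_j^2$. No martingale and no quantitative deviation inequality is used.
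\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d)$ be a geodesic Gromov-hyperbolic space with a base point $o$, and let $\mu$ be a countably supported probability measure on $\Isom(X)$. Take independent random isometries $X_1,X_2,\ldots$ of law $\mu$, and put $L_n=X_n\cdots X_1$ and $z_n=L_no$. We assume that $\mu$ is \emph{non-elementary}: the semigroup $\Gamma_\mu$ generated by its atoms contains two independent loxodromic elements (see \S\ref{subsec.hyperbolic}). We also assume that $\mu$ has a \emph{finite exponential moment}: $\E[e^{\alpha d(z_1,o)}]<\infty$ for some $\alpha>0$.

The displacement $d(z_n,o)$ obeys the classical limit laws. By Kingman's theorem, $\frac1n d(z_n,o)$ converges almost surely to a constant $\ell_\mu$, the drift. The central limit theorem (CLT) states that there is a constant $\sigma_\mu^2\geq0$ such that
\begin{equation}\label{eq.clt}
\frac{d(z_n,o)-n\ell_\mu}{\sqrt n}\ \underset{n\to\infty}{\overset{\text{law}}{\longrightarrow}}\ \mathcal N(0,\sigma_\mu^2).
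\end{equation}
In various degrees of generality, it is due to Bj\"orklund \cite{bjorklund}, Benoist--Quint \cite{BQ}, Horbez \cite{horbez} and Mathieu--Sisto \cite{MS}; see also Choi \cite[Theorem 4.13]{choi}. Boulanger--Mathieu--Sert--Sisto \cite[Theorem 1.1]{BMSS} proved that $\frac1n d(z_n,o)$ satisfies a large deviation principle whose rate function $I$ is convex, has compact sublevel sets and vanishes only at $\ell_\mu$. For later work on large deviations, see Gou\"ezel \cite{gouezel.bounds} and Corso \cite{corso}.

The last two limit laws are linked through the limit Laplace transform
\[
\Lambda(\lambda)=\lim_{n\to\infty}\frac1n\log\E[e^{\lambda d(z_n,o)}],
\]
which exists by subadditivity. When a spectral gap on the boundary is available, as for hyperbolic groups \cite{gouezel.gap}, one can study $\Lambda$ by perturbation theory. In the present generality, Aoun, Mathieu and Sert used martingales to obtain the following result, in answer to a question from \cite{BMSS}. Our purpose is to give it a simpler proof.

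\begin{theorem}[{\cite[Theorem 1.1]{AMS}}]\label{thm.main}
For every countably supported non-elementary probability measure $\mu$ with a finite exponential moment on the isometry group of a geodesic Gromov-hyperbolic space,
\[
\lim_{\lambda\to0}\frac{\Lambda(\lambda)-\lambda\ell_\mu}{\lambda^2}=\frac{\sigma_\mu^2}{2}.
\]
\end{theorem}

The proof in \cite{AMS} is the only earlier one that we know in this generality. It starts from the martingale decomposition of Benoist--Quint. It then extends Freedman's submartingale transform to unbounded differences, and proves large deviation estimates for the quadratic variation by means of the inequalities of Azuma--Hoeffding and Burkholder and a deviation inequality from \cite{BMSS}.

We use none of these tools. The only limit theorem that we quote in proving Theorem \ref{thm.main} is the statement \eqref{eq.clt}, which defines $\sigma_\mu^2$. The idea is as follows. Cutting the walk into blocks of length $k$ traps $\Lambda$ between the smallest and the largest normalized log-Laplace transform of one block, as its starting point varies. For $k$ of order $\lambda^{-2}$, a block is observed at the scale of the CLT, and both bounds are asymptotically Gaussian once two facts are known. The first is that the CLT is uniform in the starting point, which we get from a maximum principle (Proposition \ref{prop.tight}). The second is that one can pass to the limit in exponential moments. This is the key step, and it is a short induction on scales (Lemma \ref{lemma.scales}).

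\begin{remark}
1. (\textit{Busemann cocycle}) The same argument proves the more general \cite[Theorem 4.1]{AMS}; see Theorem \ref{thm.tech}.\\[3pt]
2. (\textit{A CLT alone is not enough}) Let $T$ be a random positive integer with $\p(T\geq n)=1/n$. Adding $\min(T,n)$ to an independent simple random walk on $\Z$ preserves its CLT, but adds $\max(\lambda,0)$ to its limit Laplace transform.\\[3pt]
3. (\textit{Earlier ideas}) Blocks of fixed length, with a supremum over starting points, appear in the upper bound of \cite{AMS}. Blocks at the scale of the CLT are classical in the theory of moderate deviations of independent sums; see e.g.\ de Acosta \cite{deacosta}. Lemma \ref{lemma.scales} is an instance of the John--Nirenberg principle \cite{JN} that a uniform weak bound improves itself to an exponential one. A different induction on scales for Laplace transforms was used by Tsirelson \cite{tsirelson}. The sources of the geometric step are given in Section \ref{sec.hyperbolic}.
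\end{remark}

As in \cite{AMS}, convex duality turns the theorem into an expansion of $I$.

\begin{corollary}[{\cite[Corollary 1.3]{AMS}}]\label{corol.rate}
In the setting of Theorem \ref{thm.main}, and with the convention $1/0=\infty$,
\[
\lim_{r\to0}\frac{I(\ell_\mu+r)}{r^2}=\frac1{2\sigma_\mu^2}.
\]
\end{corollary}

Section \ref{sec.cocycles} shows that, for any cocycle, a uniform CLT implies the second order expansion. Section \ref{sec.hyperbolic} proves the required uniformity on hyperbolic spaces. Section \ref{sec.proof} combines the two and derives the corollary.

\section{Preliminaries on cocycles}\label{sec.cocycles}

This section involves no geometry. Let $G$ be a group acting on a set $E$, and let $\sigma:G\times E\to\R$ be a cocycle, that is,
\[
\sigma(gh,x)=\sigma(g,hx)+\sigma(h,x).
\]
Let $L_n=X_n\cdots X_1$ be a random walk on $G$ with countably supported i.i.d.\ increments. Fix $\ell\in\R$, put $b(g)=|\ell|+\sup_x|\sigma(g,x)|$, and assume that $\E[e^{\alpha b(X_1)}]<\infty$ for some $\alpha>0$. We write $S_n(x)=\sigma(L_n,x)-n\ell$ and, for $|\lambda|\leq\alpha$,
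\[
\Phi_n^-(\lambda)=\inf_{x\in E}\E[e^{\lambda S_n(x)}],\qquad
\Phi_n^+(\lambda)=\sup_{x\in E}\E[e^{\lambda S_n(x)}].
\]
Given $X_1,\ldots,X_m$, the difference $S_{m+n}(x)-S_m(x)$ has the law of $S_n(y)$ at the point $y=L_mx$. Hence
\begin{equation}\label{eq.submult}
\Phi_m^-\Phi_n^-\leq\Phi_{m+n}^-\leq\Phi_{m+n}^+\leq\Phi_m^+\Phi_n^+,
\end{equation}
and in particular
\begin{equation}\label{eq.crude}
0<\E[e^{-|\lambda|b(X_1)}]^n\leq\Phi_n^\pm(\lambda)\leq\E[e^{|\lambda|b(X_1)}]^n<\infty.
\end{equation}
By Fekete's lemma, the limits $\Psi^\pm(\lambda)=\lim_n\frac1n\log\Phi_n^\pm(\lambda)$ exist, and for every $k\geq1$,
\begin{equation}\label{eq.sandwich}
\frac1k\log\Phi_k^-(\lambda)\leq\Psi^-(\lambda)\leq\Psi^+(\lambda)\leq\frac1k\log\Phi_k^+(\lambda).
\end{equation}

\begin{proposition}[From a uniform CLT to the expansion]\label{prop.cocycle}
Suppose that there is $s\geq0$ such that, for all sequences $n_i\to\infty$ and $x_i\in E$,
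\begin{equation}\label{eq.uclt}
\frac{S_{n_i}(x_i)}{\sqrt{n_i}}\ \overset{\text{law}}{\longrightarrow}\ \mathcal N(0,s^2).
\end{equation}
Then $\Psi^-(\lambda)/\lambda^2$ and $\Psi^+(\lambda)/\lambda^2$ both tend to $s^2/2$ as $\lambda\to0$.
\end{proposition}

It will be enough to look at the times $4^j$, so we put $W_j(x)=2^{-j}S_{4^j}(x)$. The proof rests on the following bound.

\begin{lemma}[Induction on scales]\label{lemma.scales}
Under \eqref{eq.uclt}, there are $\tau>0$ and $j_0$ such that $\E[e^{tW_j(x)}]\leq2$ for all $|t|\leq\tau$, $j\geq j_0$ and $x\in E$.
\end{lemma}

\begin{proof}
Choose $A>0$ such that $\mathcal N(0,s^2)$ gives mass less than $1/64$ to $\R\setminus(-A,A)$. By \eqref{eq.uclt}, there is $j_0$ such that
\[
\p(|W_j(x)|\geq A)\leq\tfrac1{64}\qquad\text{for all } j\geq j_0,\ x\in E.
\]
Put $a_j(t)=\sup_x\E[e^{tW_j(x)}]=\Phi^+_{4^j}(2^{-j}t)$. By \eqref{eq.crude} and dominated convergence, $a_{j_0}(t)\to1$ as $t\to0$. So we can choose $\tau\in(0,\alpha]$ such that $e^{\tau A}\leq3/2$ and $a_{j_0}(t)\leq2$ for $|t|\leq\tau$.

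Let $|t|\leq\tau$ and $j\geq j_0$. A block of length $4^{j+1}$ consists of four blocks of length $4^j$, so \eqref{eq.submult} gives
\[
\E[e^{2tW_{j+1}(x)}]\leq\Phi^+_{4^{j+1}}(2^{-j}t)\leq a_j(t)^4.
\]
We split according to whether $|W_{j+1}(x)|<A$ and use the Cauchy--Schwarz inequality:
\[
\E[e^{tW_{j+1}(x)}]\leq e^{\tau A}+\p(|W_{j+1}(x)|\geq A)^{1/2}\,\E[e^{2tW_{j+1}(x)}]^{1/2}
\leq\frac32+\frac{a_j(t)^2}{8}.
\]
Thus $a_j(t)\leq2$ implies $a_{j+1}(t)\leq2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.cocycle}]
It suffices to show that every sequence of nonzero numbers $\lambda_i\to0$ has a subsequence along which the two ratios tend to $s^2/2$. Write $\lambda_i=2^{-j_i}t_i$ with $j_i$ an integer and $\tau/4<|t_i|\leq\tau/2$. Then $j_i\to\infty$. Passing to a subsequence, we may assume that $j_i\geq j_0$ and $t_i\to t\neq0$. Put $k_i=4^{j_i}$.

Let $(x_i)$ be any sequence in $E$. By \eqref{eq.uclt}, the variables $\lambda_iS_{k_i}(x_i)=t_iW_{j_i}(x_i)$ converge in law to $\mathcal N(0,t^2s^2)$. Their exponentials are bounded in $L^2$ by Lemma \ref{lemma.scales}, hence uniformly integrable. Therefore $\E[e^{\lambda_iS_{k_i}(x_i)}]\to e^{t^2s^2/2}$. Choosing $x_i$ to realize the infimum, or the supremum, up to $1/i$, we get
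\[
\log\Phi_{k_i}^\pm(\lambda_i)\longrightarrow t^2s^2/2.
\]
Now apply \eqref{eq.sandwich} with $k=k_i$ and $\lambda=\lambda_i$, and divide by $\lambda_i^2$. Since $k_i\lambda_i^2=t_i^2\to t^2$, both outer terms tend to $s^2/2$.
\end{proof}

\section{Random walks on hyperbolic spaces}\label{sec.hyperbolic}

\subsection{Preliminaries on hyperbolic spaces}\label{subsec.hyperbolic}

We return to the setting of the introduction. The Gromov product $(x|y)_w=\frac12(d(x,w)+d(y,w)-d(x,y))$ is invariant under isometries and $1$-Lipschitz in each of its three variables. We write $(x|y)$ for $(x|y)_o$. Hyperbolicity provides $\delta\geq0$ such that
\begin{equation}\label{eq.hyp}
(x|y)\geq\min\{(x|z),(z|y)\}-\delta\qquad\text{for all }x,y,z\in X.
\end{equation}
For $g\in\Isom(X)$ and $x\in X$, put
\[
\kappa(g)=d(go,o),\qquad\sigma(g,x)=d(gx,o)-d(x,o).
\]
Then $\sigma$ is a cocycle, the \emph{Busemann cocycle}, with $\sigma(g,o)=\kappa(g)$ and $|\sigma(g,x)|\leq\kappa(g)$. Expanding the Gromov products gives
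\begin{equation}\label{eq.identities}
\sigma(g,x)=\kappa(g)-2(g^{-1}o|x),\qquad (gx|go)=\kappa(g)-(g^{-1}o|x).
\end{equation}

An isometry $\gamma$ is \emph{loxodromic} if $n\mapsto\gamma^no$ is a quasi-isometric embedding of $\Z$. In that case $\gamma^no$ and $\gamma^{-n}o$ converge to two distinct points of the Gromov boundary, the fixed points of $\gamma$. Two loxodromic elements $\gamma_1,\gamma_2$ are \emph{independent} if their four fixed points are distinct. Sequences with distinct limits in the boundary have bounded mutual Gromov products, so there is then a constant $K$ such that
\begin{equation}\label{eq.indep}
(u^mo|v^no)\leq K\qquad\text{for all }m,n\geq0\text{ and all }u\neq v\text{ in }\{\gamma_1^{\pm1},\gamma_2^{\pm1}\}.
\end{equation}
Non-elementarity will enter through the next lemma, a standard ping-pong estimate (compare the Schottky sets of \cite[Appendix B]{BMSS}).

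\begin{lemma}\label{lemma.pingpong}
There are $\gamma_1,\gamma_2\in\Gamma_\mu$ and $C\geq0$ such that, for every $x\in X$, some $\gamma\in\{\gamma_1,\gamma_2\}$ satisfies $(x|\gamma^nx)\leq C$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Take independent loxodromic elements $\gamma_1,\gamma_2\in\Gamma_\mu$, and $K$ as in \eqref{eq.indep}. Replacing them by large powers, which preserves \eqref{eq.indep}, we may assume that $\kappa(\gamma_i^n)>2K+3\delta$ for $i=1,2$ and all $n\geq1$.

Let $x\in X$. By \eqref{eq.hyp} and \eqref{eq.indep}, at most one $u\in\{\gamma_1^{\pm1},\gamma_2^{\pm1}\}$ satisfies $\sup_{n\geq0}(x|u^no)>K+\delta$. So there is $\gamma\in\{\gamma_1,\gamma_2\}$ with $(x|\gamma^no)\leq K+\delta$ for all $n\in\Z$. For $n\geq1$, the second identity in \eqref{eq.identities} gives $(\gamma^nx|\gamma^no)>K+2\delta$, while \eqref{eq.hyp} gives
\[
\min\{(x|\gamma^nx),(\gamma^nx|\gamma^no)\}\leq(x|\gamma^no)+\delta\leq K+2\delta.
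\]
Hence $(x|\gamma^nx)\leq K+2\delta$.
\end{proof}

\subsection{Random walks}

Put $y_n=L_n^{-1}o$. By \eqref{eq.identities}, $\sigma(L_n,x)$ differs from $d(z_n,o)$ by $2(y_n|x)$. We only need to know that this difference is tight.

\begin{proposition}[Uniform tightness]\label{prop.tight}
We have
\[
\lim_{R\to\infty}\ \sup_{n\geq1,\ x\in X}\p\big((y_n|x)>R\big)=0.
\]
\end{proposition}

This fact is known: an exponential bound is proved in \cite[Proposition 2.12]{BMSS}, and there are related shadow estimates in \cite{MT}. The qualitative statement has the following direct proof. It adapts to finite times the classical maximum principle showing that stationary measures have no atoms (cf.\ \cite{furstenberg,MT}).

\begin{proof}
Write $F_n(x,R)=\p((y_n|x)>R)$ and $p(R)=\sup_{n,x}F_n(x,R)$. As $R\to\infty$, $p(R)$ decreases to some $p\geq0$. Choose $R_i\to\infty$, $n_i\geq1$ and $x_i\in X$ with $F_{n_i}(x_i,R_i)\to p$. We claim that
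\begin{equation}\label{eq.max}
\liminf_{i\to\infty}F_{n_i}(gx_i,R_i/2)\geq p\qquad\text{for every }g\in\Gamma_\mu.
\end{equation}
Fix $m\geq1$ such that $w=\p(L_m=g)>0$. For any $n$, the point $y'=L_my_{m+n}=X_{m+1}^{-1}\cdots X_{m+n}^{-1}o$ has the law of $y_n$ and is independent of $L_m$. Moreover, for any $x$,
\[
(y'|L_mx)=(y_{m+n}|x)_{y_m}\geq(y_n|x)-d(y_m,o)-d(y_{m+n},y_n),
\]
and each of the last two distances has the law of $\kappa(L_m)$. Conditioning on $L_m$ in the second line below, we obtain
\begin{align*}
F_n(x,R)-2\,\p(\kappa(L_m)>R/4)&\leq\p\big((y'|L_mx)>R/2\big)\\
&\leq wF_n(gx,R/2)+(1-w)\,p(R/2).
\end{align*}
Along $(n_i,x_i,R_i)$, the left-hand side and $p(R_i/2)$ both tend to $p$. This proves \eqref{eq.max}.

Passing to a subsequence, we may assume that Lemma \ref{lemma.pingpong} gives the same $\gamma$ for all the points $x_i$. Fix $N\geq1$. For $1\leq a<b\leq N$,
\[
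(\gamma^ax_i|\gamma^bx_i)=(x_i|\gamma^{b-a}x_i)_{\gamma^{-a}o}\leq C+\kappa(\gamma^a),
\]
a bound that does not depend on $i$. By \eqref{eq.hyp}, the $N$ events $\{(y_{n_i}|\gamma^ax_i)>R_i/2\}$, $1\leq a\leq N$, are therefore pairwise disjoint for large $i$. Summing their probabilities and using \eqref{eq.max}, we get $Np\leq1$. As $N$ is arbitrary, $p=0$.
\end{proof}

\section{Proof of the main result}\label{sec.proof}

\subsection{Statement of the main result}

Identify a point $x\in X$ with the function $h_x=d(x,\cdot)-d(x,o)$. The horofunction compactification $\overline X^h$ is the closure of these functions for the topology of pointwise convergence. The formula $\sigma(g,h)=h(g^{-1}o)$ extends the Busemann cocycle to $\overline X^h$. For $x\in\overline X^h$, put
\[
\Lambda_x^-(\lambda)=\liminf_{n\to\infty}\frac1n\log\E[e^{\lambda\sigma(L_n,x)}],\qquad
\Lambda_x^+(\lambda)=\limsup_{n\to\infty}\frac1n\log\E[e^{\lambda\sigma(L_n,x)}].
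\]
Since $\Lambda_o^\pm=\Lambda$, Theorem \ref{thm.main} is the case $x=o$ of the next statement. The space $X$ need not be proper or separable.

\begin{theorem}[cf.\ {\cite[Theorem 4.1]{AMS}}]\label{thm.tech}
In the setting of Theorem \ref{thm.main}, for every $x\in\overline X^h$,
\[
\lim_{\lambda\to0}\frac{\Lambda_x^-(\lambda)-\lambda\ell_\mu}{\lambda^2}
=\lim_{\lambda\to0}\frac{\Lambda_x^+(\lambda)-\lambda\ell_\mu}{\lambda^2}
=\frac{\sigma_\mu^2}{2}.
\]
\end{theorem}

\subsection{Proof of the lower and upper bounds}

We apply Section \ref{sec.cocycles} to the Busemann cocycle, with $E=X$ and $\ell=\ell_\mu$. The moment assumption holds because $|\sigma(g,x)|\leq\kappa(g)$. For any $n_i\to\infty$ and $x_i\in X$, \eqref{eq.identities} gives
\[
\frac{S_{n_i}(x_i)}{\sqrt{n_i}}=\frac{d(z_{n_i},o)-n_i\ell_\mu}{\sqrt{n_i}}-\frac{2(y_{n_i}|x_i)}{\sqrt{n_i}}.
\]
The last term tends to $0$ in probability by Proposition \ref{prop.tight}. So \eqref{eq.clt} implies \eqref{eq.uclt} with $s=\sigma_\mu$, and Proposition \ref{prop.cocycle} yields $\Psi^\pm(\lambda)/\lambda^2\to\sigma_\mu^2/2$.

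Let $|\lambda|\leq\alpha$. For $x\in X$, we have by definition
\[
\Phi_n^-(\lambda)\leq\E[e^{\lambda(\sigma(L_n,x)-n\ell_\mu)}]\leq\Phi_n^+(\lambda).
\]
These inequalities extend to $x\in\overline X^h$. Indeed, on the countable set of values of $y_n$, the function $x$ is the pointwise limit of a sequence $h_{x_i}$ with $x_i\in X$, and the variables $e^{\lambda\sigma(L_n,x_i)}$ are dominated by the integrable variable $e^{\alpha\kappa(L_n)}$. Taking logarithms, dividing by $n$ and letting $n\to\infty$, we get
\[
\Psi^-(\lambda)\leq\Lambda_x^-(\lambda)-\lambda\ell_\mu\leq\Lambda_x^+(\lambda)-\lambda\ell_\mu\leq\Psi^+(\lambda).
\]
Theorems \ref{thm.tech} and \ref{thm.main} follow. \qed

\subsection{Proof of Corollary \ref{corol.rate}}

Extend $I$ by $+\infty$ on $(-\infty,0)$. Put $J(r)=I(\ell_\mu+r)$ and $J^*(\lambda)=\sup_r(\lambda r-J(r))$. For $|\lambda|<\alpha$ there is $q>1$ with $\Lambda(q\lambda)<\infty$. Under this moment condition, Varadhan's lemma \cite[Theorem 4.3.1]{DZ} states that $\Lambda(\lambda)=\sup_a(\lambda a-I(a))$. By Theorem \ref{thm.main},
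\[
J^*(\lambda)=\Lambda(\lambda)-\lambda\ell_\mu=\tfrac12\sigma_\mu^2\lambda^2+o(\lambda^2).
\]
As $J$ is convex and lower semicontinuous, Fenchel duality gives $J(r)=\sup_\lambda(\lambda r-J^*(\lambda))$.

If $\sigma_\mu=0$, taking $\lambda=cr$ shows that $\liminf_{r\to0}J(r)/r^2\geq c$ for every $c>0$, as required. Suppose that $\sigma_\mu>0$, and let $r\neq0$ be small. The concave function $\lambda\mapsto\lambda r-J^*(\lambda)$ vanishes at $0$ and is negative at $\pm4r/\sigma_\mu^2$. Its supremum can therefore be taken over $|\lambda|\leq4|r|/\sigma_\mu^2$. On this interval the function equals $\lambda r-\frac12\sigma_\mu^2\lambda^2+o(r^2)$, uniformly in $\lambda$. Hence $J(r)=r^2/(2\sigma_\mu^2)+o(r^2)$. \qed

\subsection{Concluding remarks}

\subsubsection{The lower bound}
The submartingale transform and the large deviations of the quadratic variation serve in \cite{AMS} to prove the lower bound. Here that half does not even need Lemma \ref{lemma.scales}. With $k=\lfloor\lambda^{-2}\rfloor$, Fatou's lemma and \eqref{eq.uclt} give $\liminf_{\lambda\to0}\Phi_k^-(\lambda)\geq e^{s^2/2}$, and \eqref{eq.sandwich} concludes.

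\subsubsection{Limits of the method}
The argument takes $\sigma_\mu^2$ from \eqref{eq.clt}, so it does not produce the integral formula for the variance that comes with the martingale decomposition. Nor does it settle the questions at the end of \cite{AMS}, on the dependence of $\Lambda_x^\pm$ on $x$ and on the expansion of $I$ below the drift under a second moment assumption.

\end{document}
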